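\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\length}{\ell}
\newcommand{\ps}[2]{{}^{#1}\!#2}
\newcommand{\fhk}[1]{f_{gHK}^{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\hk}{e_{gHK}}
\DeclareMathOperator{\lc}{H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

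\begin{document}

\title[Generalized Hilbert--Kunz multiplicity]
{A short proof of existence and positivity of generalized Hilbert--Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a local ring of characteristic $p>0$ and $M$ a finitely generated module of finite projective dimension on the punctured spectrum. We give a short proof of the theorem of Dao and Smirnov on the existence and vanishing of the generalized Hilbert--Kunz multiplicity of $M$. For existence, we show that $M$ can be replaced by a module that is locally free on the punctured spectrum, at the cost of a bounded error. The vanishing criterion over complete intersections follows from a single inequality of lengths. The proof needs no dualizing complexes, spectral sequences, or rigidity theorems.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert--Kunz theory measures how lengths grow under the Frobenius endomorphism. Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $F^n$ denote base change along the $n$th iterate of Frobenius. Monsky (\cite{Monsky}) proved that $\length(F^n(R/I))/p^{nd}$ converges when $I$ is $\m$-primary. For an arbitrary finitely generated module $M$, following Epstein--Yao (\cite{EY}) and Dao--Smirnov (\cite{DS}), one puts
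\[
\fhk M(n)=\length\big(\lc^0_\m(F^n(M))\big),
\qquad
\hk(M)=\lim_{n\to\infty}\frac{\fhk M(n)}{p^{nd}}.
\]
The limit, when there is one, is the \emph{generalized Hilbert--Kunz multiplicity} of $M$. The purpose of this note is to give a simpler proof of the main theorem of \cite{DS}.

\begin{thm}[Dao--Smirnov]\label{main}
Assume that $\pd_{R_\p}M_\p<\infty$ for all primes $\p\neq\m$. Then $\hk(M)$ exists in each of the following cases:
\begin{enumerate}
\item $R$ is excellent and equidimensional, and $R_\p$ is Cohen-Macaulay for all $\p\ne\m$;
\item $R$ is Cohen-Macaulay.
\end{enumerate}
When $R$ is a complete intersection, $\hk(M)$ vanishes exactly when $\pd_R M<d$.
\end{thm}

In \cite{DS}, existence is obtained from local duality, two spectral sequences, and estimates on the cohomology modules of the dualizing complex. Here we change the module instead. We take $d-1$ syzygies of $M$, and then $d-1$ times take the cokernel of a map to a free module. The result is a module $E$, locally free on the punctured spectrum, such that
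\begin{equation}\label{eq:intro1}
\fhk M(n)=\fhk E(n)+O(1),
\end{equation}
with no error term if $R$ is Cohen-Macaulay (Theorem~\ref{reduction}). For such $E$, the length of $\lc^0_\m(E\otimes X)$ is subadditive in $X$, so Monsky's original argument applies. The limits for higher local cohomology in \cite[Corollary~3.4]{DS} come out of the same proof.

The vanishing criterion is proved in \cite{DS} by combining an Auslander--Bridger approximation, a comparison of multiplicities modulo a regular element, and a theorem from \cite{DLM} which rests on the rigidity of Frobenius (\cite{AM,D03}). We replace these by the inequality
\begin{equation}\label{eq:intro2}
q^{d+c}\,\length\big(\lc^0_\m(M)\big)+\length\big(\Tor_1^R(M,\ps nR)\big)\le q^c\,\fhk M(n),
\qquad q=p^n,
\end{equation}
for a complete intersection defined by $c$ equations (Theorem~\ref{ineq}). Its first term shows that $\fhk M(n)/p^{nd}$ is nondecreasing. Its second term shows that if $\fhk M(n)=0$, then $F^n$ keeps a free resolution of $M$ exact.

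The ingredients have the following sources. Over Cohen-Macaulay rings, Dao and Watanabe (\cite[Section~5]{DW}) shift the local cohomology of $F^n(M)$ along syzygies, and Lemma~\ref{shift} is their lemma with an error term. They, and Brenner (\cite{Bre}), also lower the cohomological degree by embedding a module that is locally free on the punctured spectrum into a free module. This pushforward construction goes back to Auslander and Bridger (\cite{AB}). What we add is that going up by syzygies and then down by pushforwards gives \eqref{eq:intro1}, and hence existence. The proof of \eqref{eq:intro2} uses Dutta's factorization and filtration (\cite{D83,D03}; see also \cite{Li}), and the inequality extends his bound $\length(F^n(M))\ge q^d\length(M)$ for modules of finite length. A related filtration appears in \cite[Theorem~4.4]{DS}. The last step of Corollary~\ref{positivity} follows an idea of Herzog (\cite{Herzog}) and Koh--Lee (\cite{KL}). Other existence theorems, due to Vraciu (\cite{Vra}) and Hern\'andez--Jeffries (\cite{HJ}), assume linear bounds of (LC) type on $\lc^0_\m$ of Frobenius powers. No such bound is used here.

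\section{Preliminaries}

All rings are Noetherian local of characteristic $p$, and $(R,\m)$ has dimension $d$ and punctured spectrum $U=\Spec R\setminus\{\m\}$. Modules denoted by a single letter are finitely generated. We write $h^i(M)$ for the length of $\lc^i_\m(M)$, which may be infinite, and $\syz^iM$ for the $i$th syzygy in a minimal free resolution. The zero module has dimension and projective dimension $-\infty$.

We denote by $\ps nX$ the restriction of scalars of $X$ along the $n$th iterate of Frobenius. Both $F^n(M)=M\otimes_R\ps nR$ and $\Tor_i^R(M,\ps nR)$ are regarded as modules over the target copy of $R$. The functor $F^n$ is right exact and commutes with localization and base change. On a map of free modules, it raises the matrix entries to the power $p^n$.

\begin{thm}[{Peskine--Szpiro, \cite[Th\'eor\`eme~I.1.7]{PS}}]\label{PS}
If $\pd_RM<\infty$, then $\Tor_i^R(M,\ps nR)=0$ for all $i>0$ and all $n$. Hence $F^n$ takes a free resolution of $M$ to a free resolution of $F^n(M)$.
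\end{thm}

In particular, Frobenius is flat on a regular local ring, as Kunz showed in \cite{Kunz}. The next two remarks recall standard facts.

\begin{rmk}\label{gcm}
The ring $R$ is \emph{generalized Cohen-Macaulay} if $h^i(R)<\infty$ for all $i<d$. This is all that we use from hypotheses (1) and (2) of Theorem~\ref{main}. It is clear in case (2). In case (1), $R$ is universally catenary with regular formal fibers, so $A=\widehat R$ is again equidimensional and Cohen-Macaulay on its punctured spectrum (\cite[Theorems~31.7 and~23.3]{Mat}). Thus $\depth A_\p+\dim A/\p=d$ for every nonmaximal prime $\p$ of $A$. Now apply Grothendieck's finiteness theorem (\cite[9.5.2]{BS}): if $A$ is a quotient of a regular local ring and $i<\depth A_\p+\dim A/\p$ for all nonmaximal $\p$, then $h^i(A)<\infty$.
\end{rmk}

\begin{rmk}\label{flat}
Let $R\to R'$ be a flat local map such that $R'/\m R'$ has finite length $\lambda$. Flat base change gives $h^0(M\otimes_RR')=\lambda\, h^0(M)$, where the left side is computed over $R'$. Moreover, $\dim R'=d$ and $\pd_{R'}(M\otimes_RR')=\pd_RM$. The punctured spectrum of $R'$ maps to $U$, so being locally free, or of finite projective dimension, on the punctured spectrum is preserved.

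When $\lambda=1$, the function $\fhk M$ is unchanged. So we may complete $R$. We may then make the residue field perfect, by passing from $\widehat R=K[[\ul t]]/I$ to $\overline K[[\ul t]]/I\overline K[[\ul t]]$, where $\overline K$ is an algebraic closure of the field $K$.
\end{rmk}

The following observation is used in both halves of the proof.

\begin{lemma}\label{subadd}
Let $0\to X'\to X\to X''\to0$ be exact, and let $N$ be a module such that $\Tor_1^R(N,X'')$ has finite length. Put $K=\ker(N\otimes X'\to N\otimes X)$. Then
\[
h^0(N\otimes X)+\length(K)\le h^0(N\otimes X')+h^0(N\otimes X'').
\]
\end{lemma}

\begin{proof}
The module $K$ is a quotient of $\Tor_1^R(N,X'')$, so it has finite length. Hence $h^0((N\otimes X')/K)=h^0(N\otimes X')-\length(K)$. Now apply the left exact functor $\lc^0_\m$ to
\[
0\to (N\otimes X')/K\to N\otimes X\to N\otimes X''\to0.\qedhere
\]
\end{proof}

\section{Existence of limits}

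For sequences with values in $\mathbb N\cup\{\infty\}$, write $a_n\approx b_n$ if there is a constant $C$ such that $a_n\le b_n+C$ and $b_n\le a_n+C$ for all $n$. In the next lemma the map $u$ need not be injective at $\m$. This is what lets us proceed without any condition on depth.

\begin{lemma}\label{shift}
Let $R$ be generalized Cohen-Macaulay and let $A\xrightarrow{u}R^b\to B\to0$ be exact. Suppose that $u_\p$ is injective and $\pd_{R_\p}B_\p<\infty$ for all $\p\in U$. Then
\[
h^i(F^n(B))\approx h^{i+1}(F^n(A))\qquad\text{for }0\le i\le d-2.
\]
If $R$ is Cohen-Macaulay, the two sides are equal.
\end{lemma}

\begin{proof}
By Theorem~\ref{PS}, the map $F^n(u)\colon F^n(A)\to R^b$ is injective at every $\p\in U$, so its kernel has finite length. Thus $F^n(A)$ and its image have the same local cohomology in positive degrees. The cokernel of $F^n(u)$ is $F^n(B)$, so there is an exact sequence
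\[
\lc^i_\m(R)^b\to\lc^i_\m(F^n(B))\to\lc^{i+1}_\m(F^n(A))\to\lc^{i+1}_\m(R)^b.
\]
The outer terms have finite length and do not depend on $n$. They vanish if $R$ is Cohen-Macaulay.
\end{proof}

\begin{thm}\label{reduction}
Let $R$ be generalized Cohen-Macaulay, let $0\le k<d$, and suppose that $\pd_{R_\p}M_\p<d-k$ for all $\p\in U$. Then there is a module $E$, locally free on $U$, such that
\[
h^k(F^n(M))\approx h^0(F^n(E)).
\]
If $R$ is Cohen-Macaulay, the two sides are equal.
\end{thm}

\begin{proof}
By hypothesis, $E_{d-1}=\syz^{d-1-k}M$ is locally free on $U$. Applying Lemma~\ref{shift} to the $d-1-k$ short exact sequences that define it gives
\[
h^k(F^n(M))\approx h^{d-1}(F^n(E_{d-1})).
\]

Now let $0\le i\le d-2$, and suppose that $E_{i+1}$ has been constructed and is locally free on $U$. Choose generators $u_1,\dots,u_b$ of $\Hom_R(E_{i+1},R)$ and put
\[
u=(u_1,\dots,u_b)\colon E_{i+1}\to R^b,\qquad E_i=\cok u.
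\]
For $\p\in U$, the localization $u_\p$ is a map of free modules whose dual is surjective, so it is a split injection. Therefore $E_i$ is locally free on $U$, and Lemma~\ref{shift} gives
\[
h^{i+1}(F^n(E_{i+1}))\approx h^i(F^n(E_i)).
\]
Take $E=E_0$. If $R$ is Cohen-Macaulay, every step is an equality.
\end{proof}

\begin{eg}
Let $R=\mathbb F_p[[x,y]]$, $M=R/(x^2,xy)$ and $k=0$. Then $E_1=x\m\cong\m$, and we may take $u$ to be the inclusion $\m\subset R$. So $E=R/\m$ and $\fhk M(n)=p^{2n}$.
\end{eg}

It remains to treat modules that are locally free on $U$. Given Lemma~\ref{subadd}, this is the classical argument of Monsky (\cite{Monsky}), which Seibert (\cite{Seibert}) formulated for subadditive functions. We include it to keep the note self-contained.

\begin{prop}\label{bundle}
Over any local ring $R$, if $E$ is locally free on $U$, then $\hk(E)$ exists.
\end{prop}

\begin{proof}
By Remark~\ref{flat}, we may assume that $R$ is complete with perfect residue field. Then the exact functor $X\mapsto\ps nX$ preserves finite generation, supports and lengths. Put $g_n(X)=h^0(E\otimes_R\ps nX)$, so that $g_n(R)=\fhk E(n)$. Each $g_n$ is additive on direct sums. It is subadditive on short exact sequences by Lemma~\ref{subadd}, since $\Tor_1^R(E,X)$ has finite length for every $X$.

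We prove by induction on $j\ge0$ that $a_n=g_n(X)/p^{nj}$ converges whenever $\dim X\le j$. If $\dim C<j$, then $g_n(C)=O(p^{n(j-1)})$, by induction when $j>0$ and because $C=0$ when $j=0$. So assume that $\dim X=j$. Replacing $X$ by $\ps eX$ only shifts and rescales the sequence. Taking $e\gg0$, we may assume that the annihilator $\fa$ of $X$ is radical.

Let $W$ be the complement of the union of the primes $\p\supseteq\fa$ with $\dim R/\p=j$. Then $W^{-1}(R/\fa)$ is the product of their residue fields. Each such field $L$ is finite over the fraction field of a power series ring in $j$ variables over a perfect field, so $[L:L^p]=p^j$. Hence $Y=X^{\oplus p^j}$ and $\ps1X$ become isomorphic after inverting $W$. Choose $\alpha\colon Y\to\ps1X$ such that $W^{-1}\alpha$ is an isomorphism, and choose $w\in W$ that kills the $W$-torsion submodule $T$ of $Y$. Then $\ker\alpha\subseteq T$ and $T\cap wY=0$. So $\alpha$ and the projection to $Y/wY$ give an exact sequence
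\[
0\to Y\to\ps1X\oplus Y/wY\to C\to0.
\]
Here $\fa C=0$ and $W^{-1}C=0$, so $\dim C<j$. Consequently
\[
g_{n+1}(X)\le g_n(\ps1X\oplus Y/wY)\le p^jg_n(X)+O(p^{n(j-1)}).
\]
Thus $a_{n+1}\le a_n+Bp^{-n}$ for a constant $B\ge0$. The nonnegative sequence $a_n+2Bp^{-n}$ is then nonincreasing, so $a_n$ converges. Finally, take $X=R$ and $j=d$.
\end{proof}

By Remark~\ref{gcm}, the next corollary contains parts (1) and (2) of Theorem~\ref{main}.

\begin{cor}\label{existence}
Let $R$ be generalized Cohen-Macaulay and let $M$ have finite projective dimension on $U$. Then $\hk(M)$ exists. Moreover, if $0\le k<d$ and $\pd_{R_\p}M_\p<d-k$ for all $\p\in U$, then $h^k(F^n(M))/p^{nd}$ converges.
\end{cor}

\begin{proof}
The second statement follows from Theorem~\ref{reduction} and Proposition~\ref{bundle}. If $d>0$, the first statement is the case $k=0$, because the Auslander--Buchsbaum formula gives $\pd_{R_\p}M_\p\le\depth R_\p<d$ for $\p\in U$. If $d=0$, then $U$ is empty and Proposition~\ref{bundle} applies to $M$ itself.
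\end{proof}

\section{Positivity}

We now turn to complete intersections and prove \eqref{eq:intro2}.

\begin{thm}\label{ineq}
Let $R=S/(y_1,\dots,y_c)$, where $(S,\n)$ is a regular local ring of characteristic $p$ and $y_1,\dots,y_c\in\n$ is a regular sequence. If $M$ has finite projective dimension on $U$, then for every $q=p^n$
\[
q^{d+c}\,h^0(M)+\length\big(\Tor_1^R(M,\ps nR)\big)\le q^c\,h^0(F^n(M)).
\]
\end{thm}

\begin{proof}
Put $R'=S/(y_1^q,\dots,y_c^q)$. The $n$th iterate of Frobenius on $R$ factors as
\[
R\xrightarrow{\ \varphi\ }R'\longrightarrow R,
\]
where $\varphi$ is induced by $s\mapsto s^q$ and the second map is the natural surjection. The map $\varphi$ is a base change of the iterated Frobenius of $S$, so it is flat. Its closed fiber $S/\n^{[q]}$ has length $q^{d+c}$. Let $N=M\otimes_RR'$ be the base change of $M$ along $\varphi$. By Remark~\ref{flat} and flatness,
\[
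h^0(N)=q^{d+c}h^0(M),\qquad \Tor_i^{R'}(N,R)\cong\Tor_i^R(M,\ps nR)\quad(i\ge0).
\]
In particular $N\otimes_{R'}R\cong F^n(M)$, and $\Tor_1^{R'}(N,R)$ has finite length by Theorem~\ref{PS}.

If $y$ is a nonzerodivisor in a ring $A$, then $A/y^qA$ is filtered by $q$ copies of $A/yA$. Applying this to each $y_i$ in turn gives ideals
\[
0=I_0\subset I_1\subset\dots\subset I_t=R',\qquad t=q^c,\qquad I_s/I_{s-1}\cong R.
\]
Let $K_s$ be the kernel of $N\otimes_{R'}I_{s-1}\to N\otimes_{R'}I_s$. Lemma~\ref{subadd}, applied over $R'$, gives
\[
h^0(N\otimes_{R'}I_s)+\length(K_s)\le h^0(N\otimes_{R'}I_{s-1})+h^0(F^n(M)).
\]
Summing over $s=1,\dots,t$, we get $h^0(N)+\length(K_t)\le q^ch^0(F^n(M))$. Since $I_t=R'$ is free, $K_t\cong\Tor_1^{R'}(N,R)$, and the theorem follows.
\end{proof}

The following corollary completes the proof of Theorem~\ref{main}.

\begin{cor}\label{positivity}
Let $R$ be a complete intersection and let $M$ have finite projective dimension on $U$. Then $\fhk M(n)/p^{nd}$ is nondecreasing, and $\hk(M)=0$ if and only if $\pd_RM<d$.
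\end{cor}

\begin{proof}
By Remark~\ref{flat}, we may assume that $R$ is complete, so that it has a presentation as in Theorem~\ref{ineq}. The syzygies of $M$ have finite projective dimension on $U$, and so do the modules $F^n(M)$, by Theorem~\ref{PS}. Theorem~\ref{ineq}, applied to $F^n(M)$ with $q=p$, gives $p^d\fhk M(n)\le\fhk M(n+1)$. This is the first assertion.

If $\pd_RM<d$, then $\pd_RF^n(M)<d=\depth R$ by Theorem~\ref{PS}. The Auslander--Buchsbaum formula then gives $\fhk M(n)=0$ for all $n$.

Conversely, suppose that $\hk(M)=0$. By monotonicity, $h^0(F^n(M))=0$ for all $n\ge0$. If $d=0$, this says that $M=0$, so assume $d>0$. Choose a maximal regular sequence $\ul x=x_1,\dots,x_d$ in $\m$ and fix $n$ such that $\m^{[p^n]}\subseteq(\ul x)$. Let $P_\bullet$ be the minimal free resolution of $M$.

Suppose that $h^0(F^n(\syz^iM))=0$, as is the case for $i=0$. By Theorem~\ref{ineq},
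\[
\Tor_{i+1}^R(M,\ps nR)\cong\Tor_1^R(\syz^iM,\ps nR)=0.
\]
Hence $F^n(\syz^{i+1}M)$ embeds in the free module $F^n(P_i)$. Since $\depth R>0$, it follows that $h^0(F^n(\syz^{i+1}M))=0$. By induction, $\Tor_i^R(M,\ps nR)=0$ for all $i>0$, so $F^n(P_\bullet)$ is a free resolution of $F^n(M)$.

The differentials of this resolution vanish modulo $(\ul x)$. Computing $\Tor_d$ first from it, and then from the Koszul resolution of $R/(\ul x)$, we find
\[
F^n(P_d)\otimes_R R/(\ul x)\cong\Tor_d^R\big(F^n(M),R/(\ul x)\big)\cong\big(0:_{F^n(M)}(\ul x)\big).
\]
The last module lies in $\lc^0_\m(F^n(M))=0$. Therefore $P_d=0$, that is, $\pd_RM<d$.
\end{proof}

\end{document}
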